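\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\p}{\bar p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}

\begin{document}
\title[Hodge theory for singular Riemannian foliations]{A Hodge Theorem and
Poincar\'e duality for singular Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

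\begin{abstract}
We prove that the basic intersection cohomology of every singular Riemannian
foliation of a closed manifold is finite-dimensional, is represented by
harmonic forms, and satisfies twisted Poincar\'e duality. The leaves need not
be closed, and they need not be the orbits of a group. The proof uses the
Witten deformation of the basic de Rham complex, applied at each leaf closure
to the radial vector field.
\end{abstract}

\maketitle

\section{Introduction}

The de Rham cohomology of a closed, oriented manifold has three fundamental
properties: it is finite-dimensional, each class has a unique harmonic
representative, and the wedge product gives a perfect pairing between
complementary degrees. We first recall what is known about these properties for
foliations, and then describe their extension to foliations whose leaves vary
in dimension.

Let $\F$ be a Riemannian foliation of codimension $q$ on a closed manifold $M$.
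A form is \emph{basic} if it and its differential are annihilated by
contraction with vectors tangent to the leaves. The cohomology $H_B^*(M,\F)$ of
the basic forms is finite-dimensional \cite{EHS} and satisfies a Hodge theorem
(\cite{EH}, \cite{KT}, \cite{PR}). Ordinary duality can fail \cite{Ca}. If $\F$
is transversally oriented, however, $H_B^k$ is dual to the cohomology in degree
$q-k$ of $d-\kappa\wedge$, where $\kappa$ is the basic part of the mean
curvature form (\cite{KT}, \cite{A1}).

A \emph{singular Riemannian foliation} \cite{Mo} is a partition of a Riemannian
manifold into connected immersed submanifolds with two properties. The smooth
vector fields tangent to the leaves span their tangent spaces, and a geodesic
orthogonal to one leaf is orthogonal to every leaf it meets. Basic cohomology
is still finite-dimensional \cite{Wo}, but duality fails even for the circles
of latitude on $S^2$. To repair this, Saralegi-Aranguren and Wolak defined the
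\emph{basic intersection cohomology} $IH^*_{\p}(M,\F)$, which depends on an
integer $\p(S)$ for each singular stratum $S$. They proved finiteness and
duality when the leaves are compact \cite{SW1}, when they are the orbits of an
abelian group of isometries \cite{SW2}, and finally when they are the orbits of
any Lie group of isometries (\cite{SW3}, \cite{SW4}). For arbitrary singular
Riemannian foliations, they and Royo Prieto determined the group of top degree
\cite{RSW1} and constructed the analog of the class of $\kappa$ \cite{RSW2}. To
our knowledge, finiteness and duality have remained open in general, as has the
existence of a Hodge theory.

We settle all three questions. Let $\F$ be any singular Riemannian foliation of
a closed manifold, with regular leaves of codimension $q$. Let $\mu$ be a
density on the regular stratum that behaves like $r^{m(S)}dr$ at distance $r$
from each singular stratum $S$. Theorem \ref{hodge} states that the Laplacian
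$\Delta_\mu$ of the maximal $L^2$ basic complex has discrete spectrum, and that
\begin{equation*}
\ker\Delta_\mu\cong IH^*_{\p}(M,\F),\qquad
\p(S)=\left\lceil \frac{m(S)-1}{2}\right\rceil .
\end{equation*}
Every $\p$ occurs, so all the groups $IH^*_{\p}(M,\F)$ are finite-dimensional.
Theorem \ref{duality} states that, if the regular stratum is transversally
oriented, there is a perfect pairing
\begin{equation*}
IH^k_{\p}(M,\F)\times IH^{q-k}_{\bar t-\p}(M,\F,\kappa)\longrightarrow\R .
\end{equation*}
Here $\bar t$ is the top perversity, and the second group is twisted by a
closed basic one-form $\kappa$ on $M$.

The deformation that we use on our local models appears in
the Hopf index theorem of Belfi, Park and Richardson
\cite{BPR}, which builds on \cite{W} and \cite{A2}. They add the term
$i(Z)+Z^\flat\wedge$, for a basic vector field $Z$, to the basic de Rham
operator. This reduces a global problem to model problems on the normal spaces
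of the critical leaf closures of $Z$. We use the fact that \emph{every} leaf
closure is critical for the radial field of its own tubular neighborhood. In
Section 2 we show that the basic complex of this neighborhood consists of
invariant forms on one normal space, and that its differential is the normal
differential plus a bounded operator. In Section 3 we show, by induction on
dimension, that the deformed operator on the normal space has compact
resolvent. Its Green operators patch together to give a parametrix on $M$.

The $L^2$ analysis of cones is due to Cheeger \cite{Ch}, and its relation with
general perversities goes back to Nagase \cite{N}. \'Alvarez L\'opez and Calaza
\cite{AC} used the Witten deformation on cones to prove discreteness of the
spectrum on stratified spaces. Those results do not apply here directly: when
the leaves are not closed, the basic complex is not the de Rham complex of the
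space of leaf closures.

We note two consequences. Untwisted duality holds for all perversities exactly
when $\kappa$ is exact, and in particular whenever $H^1(M;\R)=0$ (Corollary
\ref{untwisted}). Also, ordinary basic cohomology has harmonic representatives
for a suitable density (Corollary \ref{ordinary}), although the Riemannian
density does not work in general (Example \ref{hopfex}).

\section{Basic Intersection Cohomology and Leaf Closures}

Let $\F$ be a singular Riemannian foliation of a closed, connected Riemannian
manifold $M$. A diffeomorphism is \emph{foliated} if it carries tangent spaces
of leaves onto tangent spaces of leaves. We write $a\approx b$ if $a/b$ and
$b/a$ are bounded. We use the following standard facts, from
\cite[Chapters 4 and 6]{Mo}; see also \cite{BM} for (F2) and \cite{AR} for
(F3).

\begin{enumerate}
\item[(F1)] The components of the sets on which the leaf dimension is constant
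are submanifolds, called \emph{strata}. They are finite in number, and $\F$
restricts to a regular Riemannian foliation on each. For each $j$, the leaves
of dimension at most $j$ form a closed set. One stratum $M_\reg$ is open and
dense, and the others, the singular strata, have codimension at least two.

\item[(F2)] Each point $x$ of a singular stratum $S$ has a \emph{conical
chart}. This is a foliated diffeomorphism, with differential the identity at
$x$, from a neighborhood of $x$ onto the product of an open set $W\subset S$
and a ball in the normal space $\nu_xS$. The leaves of $\nu_xS$ are the origin
and the dilates of the leaves of a singular Riemannian foliation, without point
leaves, of the unit sphere $\Sigma$. We call $\Sigma$ the \emph{link}.

\item[(F3)] A leaf closure $L$ is a compact submanifold of a stratum, and $\F$
restricts to a Riemannian foliation of $L$ with all leaves dense. The distance
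to $L$ is constant on leaves. The normal exponential map identifies $\F$ near
$L$ with a foliation of the normal bundle of $L$ that is invariant under
dilations.

\item[(F4)] If a regular foliation of a closed manifold is transversally
parallelizable, its leaf closures partition the manifold into submanifolds, and
on each of these it restricts to a Lie foliation with all leaves dense.
\end{enumerate}

By (F3), the space $X$ of leaf closures is compact and Hausdorff, and functions
of the distances to leaf closures provide smooth basic partitions of unity.
Let $q$ be the codimension of the regular leaves of $M$, and let $\ell(S)$ be
the codimension of the regular leaves of the link of $S$. Thus $\F|_S$ has
codimension $q-1-\ell(S)$ in $S$.

Replace the singular strata by their normal sphere bundles, in order of
increasing leaf dimension. The result is a compact manifold with corners
$\widehat M$ whose interior is $M_\reg$. Over a conical chart it is
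$W\times[0,\varepsilon)\times\widehat\Sigma$, the middle coordinate being the
radius $r$. The foliation extends to a regular foliation of $\widehat M$
tangent to the faces. Foliated diffeomorphisms preserve the successive centers,
so they lift to the blow-ups, as do smooth families of them. Each singular
stratum $S$ determines a boundary face $\partial_S\widehat M$, and we let $x_S$
be a defining function for it.

A \emph{perverse form} is a basic form on $M_\reg$ that extends smoothly to
$\widehat M$. For $j\geq0$ we write $\|\omega\|_S\leq j$ if, over $S$, the
pullback of $\omega$ to $\partial_S\widehat M$ vanishes whenever $j+1$ of its
arguments are tangent to the fiber of the projection to $S$. For $j<0$ this
notation means that the pullback is zero. A \emph{perversity} is an
integer-valued function $\p$ on the set of singular strata, and the top
perversity is $\bar t=\ell-1$. Throughout, $\theta$ is a smooth, closed, basic
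one-form on $M$, and $d_\theta=d-\theta\wedge$.

\begin{definition}
(See \cite{SW2}.) The complex $\Omega_{\p}(M)$ consists of the perverse forms
$\omega$ with $\|\omega\|_S\leq\p(S)$ and $\|d\omega\|_S\leq\p(S)$ for all $S$.
Its cohomology with respect to $d_\theta$ is the \emph{basic intersection
cohomology} $IH^*_{\p}(M,\F,\theta)$. We omit $\theta$ when it is zero.
\end{definition}

We also need the complex $J_{\p}(M)$ of perverse forms whose pointwise norms in
the metric of $M$ satisfy, for some constant $C$,
\begin{equation}
|\omega|+|d\omega|\leq C\prod_Sx_S^{-\p(S)}. \label{bound}
\end{equation}
In a conical chart, a component of degree $j$ along the link has norm
comparable to $r^{-j}$ times its norm on the link. So (\ref{bound}) forces it
to vanish at $r=0$ if $j>\p(S)$, and $J_{\p}\subset\Omega_{\p}$. Both complexes
are modules over the smooth basic forms on $M$.

Let $m$ be a real function on the set of singular strata. A smooth positive
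density $\mu$ on $M_\reg$ has \emph{order} $m$ if
$\mu\approx\prod x_S^{m(S)}\hat\mu$, where $\hat\mu$ is smooth and positive on
$\widehat M$. The Riemannian density has order $\codim S-1$. Links and local
models inherit perversities and orders from $M$. In a conical chart,
$\mu\approx dw\,r^{m(S)}dr\,\mu_\Sigma$, where $\mu_\Sigma$ has the inherited
order.

Now fix a leaf closure $L$, with normal bundle $E$ foliated as in (F3).
Straightening $L$ inside the first factor of a conical chart shows that,
locally, $M$ is the foliated product of an open set of $L$ and a neighborhood
of the origin in
\begin{equation*}
V=\R^b\times\nu_xS .
\end{equation*}
Here $\R^b$ is foliated by points, and the second factor is absent if
$L\subset M_\reg$. The next two lemmas are closely related to the local models
of \cite{BM}, \cite{AR} and \cite{AIMS}. We prove them in the form that we
need.

\begin{lemma}
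\label{trivial}The bundle $E$ has foliated local trivializations
$W\times V\rightarrow E|_W$ that are linear isometries on the fibers. The group
$H$ of foliated linear isometries of $V$ is compact.
\end{lemma}

\begin{proof}
Suppose that foliated diffeomorphisms and their inverses converge locally in
$C^1$. The limit preserves the closed sets in (F1), hence the leaf dimension.
Since $T\F$ is a closed subbundle over each stratum, the limit is foliated. In
particular, $H$ is compact.

Let $\Phi$ be a foliated product chart as above, with values in $E$. The maps
$t^{-1}\Phi(y,tv)$ are foliated, and they converge as $t\rightarrow0$ to a
foliated vector bundle isomorphism $\Phi_0$. Write
$|\Phi_0(y,v)|^2=\langle A_yv,v\rangle$, with $A_y$ positive and symmetric.
This function is basic. Thus $A_y$ is constant on the plaques of $W$, and its
quadratic form is basic on $V$. The inner product of the gradients of two basic
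functions is basic, so the quadratic form of every polynomial in $A_y$ is
basic. This applies to $\log A_y$.

The gradient flow of a smooth basic function is foliated. Indeed, its
differential on the normal space of a stratum is a linear function that is
constant on the leaves of the link. This function is zero, since otherwise its
maximum would be a point leaf. So the flow preserves each stratum, and there it
is the gradient flow of a basic function of a regular Riemannian foliation. It
follows that $A_y^{-1/2}$ is foliated, and $\Phi_0(y,A_y^{-1/2}v)$ is the
required trivialization. The same $V$ serves at all points because $L$ is
connected.
\end{proof}

\begin{lemma}
\label{frames}There are a compact Lie group $K$, a homomorphism
$K\rightarrow H$, and a connected principal $K$-bundle $P\rightarrow L$ with
$E=P\times_KV$, such that $P$ has a $K$-invariant Lie foliation with dense
leaves. The projection $P\times V\rightarrow E$ maps the tangent spaces of the
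product foliation onto those of $\F$.
\end{lemma}

\begin{proof}
Let $P_0\rightarrow L$ be the principal $H$-bundle of foliated linear
isometries $V\rightarrow E_y$. Let $\s$ consist of those $A$ in the Lie algebra
of $H$ for which $Av$ is tangent to the leaf through $v$ for all $v\in V_\reg$.
This is an $\operatorname{Ad}(H)$-invariant ideal. In a trivialization
$W\times H$, foliate $P_0$ by $T\F|_W\oplus\s$. A vector is tangent to this
foliation exactly when each evaluation map $e_v:P_0\rightarrow E$, $v\in
V_\reg$, sends it to a vector tangent to $\F$. The foliation is therefore
globally defined. Finitely many short vectors $v_i$ suffice to define $\s$. If
$g_T$ is the transverse metric of $M_\reg$, then $\sum e_{v_i}^*g_T$ is a basic
symmetric tensor whose kernel is the tangent bundle of the foliation. So this
foliation is Riemannian.

Let $P_1$ be the fiber product of $P_0$ with the transverse orthonormal frame
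bundle of $\F|_L$, and let $H_1$ be its structure group. The fiber product
foliation is Riemannian and $H_1$-invariant. It is transversally
parallelizable: take the fundamental fields of a basis of
$\operatorname{Lie}(H_1)/\s$, together with the lifts, orthogonal to these, of
the tautological transverse frame of $\F|_L$.

Let $P$ be a leaf closure in $P_1$, and let $K$ be its stabilizer in $H_1$. By
(F4), $P$ carries a Lie foliation with dense leaves. Its image in $L$ is closed
and saturated, so it is all of $L$. The critical set of $P\rightarrow L$ is
closed and saturated, and by Sard's theorem it is not all of $P$, so it is
empty. Since $H_1$ permutes the leaf closures, each fiber of $P\rightarrow L$
is one $K$-orbit. The last assertion is clear in the local trivializations.
\end{proof}

We use the same definition of basic for currents as for smooth forms.

\begin{proposition}
\label{model}There are a finite-dimensional $K$-module $\m$ and an isomorphism
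$T$ from the basic currents on the regular part of a small tube about $L$ onto
the $K$-invariant, $\Lambda\m^*$-valued basic currents on the regular part of a
ball in $V$, with the following properties.
\begin{enumerate}
\item $T$ commutes with restriction and with multiplication by basic functions,
and $|T\omega|\approx|\omega|$. Both $T$ and $T^{-1}$ preserve smoothness,
whether on the regular part, on the blow-up, or on the whole tube. They also
preserve the conditions $\|\omega\|_S\leq j$.
\item $Td_\theta T^{-1}=d_V+B$, where $d_V$ is the differential of $V$ and $B$
is a $K$-equivariant operator of order zero that raises the degree in
$\Lambda\m^*$. The operator $B$ is pointwise bounded and preserves all the
conditions in (1).
\item If $\mu$ has order $m$, there is a $K$-invariant density $\mu_V$ of order
$m$ on $V_\reg$, homogeneous under dilations, for which $T$ is a bounded
isomorphism of $L^2$ spaces.
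\end{enumerate}
\end{proposition}

\begin{proof}
Let $\g$ be the Lie algebra of transverse vector fields of $P$. The basic
currents on $P$ are the elements of $\Lambda\g^*$, since a distribution on an
open set of a Lie group that is invariant under a dense set of small
translations is locally constant. By Lemma \ref{frames}, pullback identifies
the basic currents on the tube with the $\Lambda\g^*$-valued basic currents on
the ball that are invariant and horizontal for $K$.

The fundamental fields embed $\mathfrak k/\s$ in $\g$. Let $\m$ be an invariant
complement. For $A\in\mathfrak k$, contraction of a basic current on $V_\reg$
with the field $v\mapsto Av$ depends only on the class of $A$ modulo $\s$. A
horizontal current is therefore freely determined by its restriction to
$\m\oplus TV$. One recovers it by replacing each argument $A\in\mathfrak k/\s$
by the vector $Av$. For $\theta=0$, let $T$ be this restriction.

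On $P\times V$ the differential is $d_\g+d_V$, with the usual graded signs, and
restriction commutes with $d_V$. What remains is an operator $B$ obtained by
extending, applying $d_\g$, and restricting. It is a sum of constant linear
maps of $\Lambda\m^*$ of positive degree, tensored with products of
contractions by the fields $Av$. These fields are bounded on the ball, and they
lift to fields on $\widehat V$ tangent to the faces. Contraction with them
preserves every condition in (1). Since $P\times V\rightarrow E$ is a
submersion with compact fibers, and is locally a product projection, (1) and
(2) follow.

For general $\theta$, radial contraction gives $\theta=\theta_L+df$ on the
tube, where $f$ is smooth and basic and $\theta_L\in(\m^*)^K$ is pulled back
from $L$. Compose $T$ with multiplication by $e^{-f}$, and add
$-\theta_L\wedge$ to $B$.

Because $P$ is connected, two strata of $V$ related by $K$ lie in the same
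stratum of $M$. So we may take $\mu_V=dy\,r^{m(S)}dr\,\mu_\Sigma$, with
$y\in\R^b$ and with $\mu_\Sigma$ averaged over $K$. If $L\subset M_\reg$, take
$\mu_V=dy$. Then $\mu$ is locally comparable to the product of $\mu_V$ and a
smooth density on $L$, which gives (3).
\end{proof}

From now on we take the defining functions $x_S$ to be basic. This is possible
by induction on dimension: on each $V$ use $r$ and products of the defining
functions of the link, average over $K$, and patch with a basic partition of
unity.

If $C$ is one of our complexes, $C_0(V)$ denotes the complex of its germs at
the origin of $V$, with the untwisted differential. For $\Omega_{\p}$, the next
calculation is in \cite{SW2}.

\begin{lemma}
\label{poincare}(Intersection Poincar\'e Lemma) Let $C$ be $\Omega_{\p}$ or
$J_{\p}$. If $L\subset M_\reg$, the cohomology of $C_0(V)$ is $\R$, in degree
zero. If $L$ lies in a singular stratum $S$, then $H^k(C_0(V))=0$ for
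$k>\p(S)$, and pullback gives $H^k(C(\Sigma))\cong H^k(C_0(V))$ for
$k\leq\p(S)$.
\end{lemma}

\begin{proof}
The usual homotopy operator of $\R^b$ preserves both complexes. So it suffices
to consider a cone $\{r<\varepsilon\}$. Put $p=\p(S)$, and let
$\omega=\alpha(r)+dr\wedge\beta(r)$ be a closed $k$-form. If $C=J_{\p}$, then
$|\beta(r)|_\Sigma\leq cr^{k-1-p}w$, where $w$ is the weight in (\ref{bound})
for $\Sigma$.

If $k>p$, then $\alpha(0)=0$, and $\omega=d\int_0^r\beta$. If $k\leq p$, fix
$r_0\in(0,\varepsilon)$. Then $\omega=\alpha(r_0)+d\int_{r_0}^r\beta$. In each
case the integral is perverse. It vanishes at $r=0$ in the first case and has
degree less than $p$ in the second, and it inherits the conditions along the
other faces. If $C=J_{\p}$, its norm on $\Sigma$ is at most $c'r^{k-1-p}w$,
which is the bound required of a $(k-1)$-form. So it belongs to $C$. Finally,
closed forms of degree at most $p$ in $C(\Sigma)$ pull back into $C$, as do
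their primitives, and restriction to $r=r_0$ is a left inverse of pullback.
\end{proof}

Our last task in this section is to integrate basic forms. Suppose that
$M_\reg$ is transversally oriented. If $\chi$ is a smooth positive density
along the leaves of $\widehat M$, and $\omega$ is a basic $q$-form, set
\begin{equation*}
I(\omega)=\int_{M_\reg}\omega\otimes\chi .
\end{equation*}
This converges if $\omega$ is perverse. The cohomology class in the next lemma
is the one studied in \cite{RSW2}.

\begin{lemma}
\label{stokes}(Basic Stokes Formula) One can choose $\chi$ and a smooth,
closed, basic one-form $\kappa$ on $M$ so that $I(d_\kappa\gamma)=0$ for every
perverse $(q-1)$-form $\gamma$ satisfying $\|\gamma\|_S\leq\bar t(S)$ for all
$S$.
\end{lemma}

\begin{proof}
Successive real blow-ups of the strata turn $\F$ into a regular Riemannian
foliation of a closed manifold \cite{Al}, and $\widehat M$ is obtained by
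cutting this manifold along the exceptional hypersurfaces. Choose a bundle-like
metric on it, and let $\chi$ be the volume density of the leaves. The
orthogonal projection $\kappa_0$ of the mean curvature form onto the basic
forms is smooth and closed \cite{A1}. The divergence theorem, applied to the
basic normal field dual to $\gamma$, gives $I(d_{\kappa_0}\gamma)=0$ for smooth
basic $\gamma$ with compact support in $M_\reg$.

The form $\kappa_0$ is perverse. We now make it smooth on $M$. By general
position, $V_\reg$ is connected, and its fundamental group is normally
generated by the meridians of the strata of codimension two. These meridians
lie in leaves, so closed basic one-forms on the regular part of a ball in $V$
are exact. Thus the component of $T\kappa_0$ of degree zero in $\Lambda\m^*$ is
$d_Vf_L$, where $f_L$ is perverse and, after averaging, $K$-invariant. The
closed form $T(\kappa_0-df_L)$ is an $\m^*$-valued function annihilated by
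$d_V$. It is therefore constant, and $\kappa_0-df_L$ is smooth on the tube.

On the intersection of two tubes, $f_L-f_{L'}$ has smooth differential, so it
is smooth. Patch finitely many $f_L$ to a perverse function $f$ with a basic
partition of unity. Then $\kappa=\kappa_0-df$ is smooth on $M$. After replacing
$\chi$ by $e^f\chi$, we have $I(d_\kappa\gamma)=0$ for compactly supported
$\gamma$.

For general $\gamma$, the pullback to $\partial_S\widehat M$ is a basic form of
top degree. If nonzero, it would have degree $\ell(S)>\bar t(S)$ along the
link. So it is zero, and $dx_S\wedge\gamma=O(x_S)$ on $\widehat M$. Let $\psi$
be zero near $0$ and one on $[1,\infty)$, and put
$\psi_\delta=\prod_S\psi(x_S/\delta)$. The forms $d\psi_\delta\wedge\gamma$ are
uniformly bounded on $\widehat M$, and their supports shrink to the boundary.
Apply the formula to $\psi_\delta\gamma$, and let $\delta\rightarrow0$.
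\end{proof}

\section{Witten deformation of the basic $L^2$ complex}

No orientation is assumed in this section until Theorem \ref{duality}. Let
$\mu$ be a density of order $m$. Let $L^2_\mu$ be the Hilbert space of forms on
$M_\reg$ that are basic as currents and satisfy $\int|\omega|^2\mu<\infty$. We
give $d_\theta$ its maximal domain
\begin{equation*}
\mathcal D_\mu(M)=\{\omega\in L^2_\mu : d\omega\in L^2_\mu\},
\end{equation*}
and set $\Delta_\mu=d_\theta d_\theta^*+d_\theta^*d_\theta$. A form is
\emph{harmonic} if it lies in $\ker\Delta_\mu$.

\begin{lemma}
\label{interior}The smooth basic forms with compact support in $M_\reg$ are
dense in $L^2_\mu$. They approximate each compactly supported element of
$\mathcal D_\mu$ in the graph norm. Harmonic forms are smooth on $M_\reg$.
\end{lemma}

\begin{proof}
Using basic cutoff functions, we may work in the model of a leaf closure in
$M_\reg$, where $V$ is foliated by points. Convolution with a radial mollifier
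commutes with $K$ and $d_V$, and $B$ is bounded. This proves the first two
statements. The inner product is given in the model by a smooth $K$-invariant
bundle metric and density. A harmonic form is annihilated by $d_V+B$ and by its
formal adjoint, since an invariant current can be tested on invariant forms.
This system is elliptic.
\end{proof}

Thus we have a Hilbert complex in the sense of \cite{BL}. Call a Hilbert
complex \emph{discrete} if $\Dom d\cap\Dom d^*$, with its graph norm, embeds
compactly in the underlying Hilbert space. Equivalently, its Laplacian $\Delta$
has compact resolvent. In that case the Hilbert space is the orthogonal sum
$\ker\Delta\oplus\operatorname{im}d\oplus\operatorname{im}d^*$. If $\Pi$ is the
projection onto $\ker\Delta$, the Green operator $G=d^*\Delta^{-1}(1-\Pi)$ is
compact, takes values in $\Dom d$, and satisfies $dG+Gd=1-\Pi$ on $\Dom d$. The
following converse does not mention adjoints in its hypothesis, so it allows us
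to change inner products locally.

\begin{lemma}
\label{parametrix}Suppose that $G$ and $R$ are compact, that $G$ preserves
$\Dom d$, and that $dG+Gd=1-R$ on $\Dom d$. Then the complex is discrete.
\end{lemma}

\begin{proof}
For $\omega\in\Dom d\cap\Dom d^*$,
\begin{equation*}
\|\omega\|^2=\langle G\omega,d^*\omega\rangle+\langle Gd\omega,\omega\rangle
+\langle R\omega,\omega\rangle .
\end{equation*}
The right side tends to zero along any sequence that converges weakly to zero
in $\Dom d\cap\Dom d^*$.
\end{proof}

Let $Y$ be a closed manifold with a singular Riemannian foliation and a density
$\mu_Y$, and suppose that its untwisted basic $L^2$ complex is discrete. Give
the cone $(0,\infty)\times Y$ the metric $dr^2+r^2g_Y$ and the density
$r^cdr\,\mu_Y$, where $c\in\R$. The radial field $Z=r\partial_r$ is basic, and
the deformation of \cite{BPR} along $Z$ is
\begin{equation*}
d+d^*+Z^\flat\wedge+\,i(Z).
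\end{equation*}
This is the de Rham operator of the differential
$d+Z^\flat\wedge=e^{-r^2/2}\,d\,e^{r^2/2}$. We therefore define the
\emph{Witten complex} of the cone to be the maximal basic $L^2$ complex of $d$
for the density $e^{-r^2}r^cdr\,\mu_Y$.

To separate variables, write $\omega=\alpha(r)+dr\wedge\beta(r)$, and put
$\alpha_\psi=\int\psi\alpha\,dr$ for $\psi\in C_c^\infty(0,\infty)$. Testing
against product forms shows that $d\omega$ equals an $L^2$ form
$\tilde\alpha+dr\wedge\tilde\beta$ exactly when, for all $\psi$, the forms
$\alpha_\psi$ and $\beta_\psi$ lie in $\mathcal D_{\mu_Y}(Y)$ and
\begin{equation}
d_Y\alpha_\psi=\tilde\alpha_\psi,\qquad
d_Y\beta_\psi=-\alpha_{\psi'}-\tilde\beta_\psi . \label{weak}
\end{equation}
Hence an orthogonal decomposition of the complex of $Y$ induces one of the
maximal complex of the cone. The same holds for a cone of finite radius.

\begin{proposition}
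\label{witten}The Witten complex of the cone is discrete.
\end{proposition}

\begin{proof}
The complex of $Y$ is an orthogonal sum of finitely many lines spanned by
harmonic forms, and of planes with orthonormal bases $\phi,\phi'$ such that
$d_Y\phi=\lambda\phi'$ and $\lambda>0$. Only finitely many $\lambda$ lie below
any bound. Consider a summand whose first generator $\phi$ has degree $k$, and
put $a=c-2k$. Multiplying each coefficient by the square root of its weight
identifies it with an element of $L^2((0,\infty),dr)$. Set
\begin{equation*}
A_a=\frac{d}{dr}+r-\frac{a}{2r},\qquad
A_a^\dagger=-\frac{d}{dr}+r-\frac{a}{2r}.
\end{equation*}
A harmonic line gives the two-term complex with differential $A_a$. A plane
gives the three-term complex
\begin{equation*}
d_0u=\Big(\frac{\lambda u}{r},\,A_au\Big),\qquad
d_1(u_1,u_2)=A_{a-2}u_1-\frac{\lambda u_2}{r}.
\end{equation*}
All domains are maximal.

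For $u\in C_c^\infty(0,\infty)$, let
\begin{equation*}
Q(u)=\int_0^\infty\Big(|u'|^2-\frac{u^2}{4r^2}+r^2u^2\Big)dr .
\end{equation*}
The substitution $u=r^{1/2}U$ turns $Q$ into the quadratic form of the harmonic
oscillator of $\R^2$ on radial functions. So $Q(u)\geq\|ru\|^2$, and
$Q$-bounded sets are precompact in $L^2$. Integration by parts gives
\begin{equation}
\begin{split}
\|A_au\|^2&=Q(u)+\tfrac14(a-1)^2\|u/r\|^2-(a+1)\|u\|^2,\\
\|A_a^\dagger u\|^2&=Q(u)+\tfrac14(a+1)^2\|u/r\|^2-(a-1)\|u\|^2 .
\end{split}\label{squares}
\end{equation}

The adjoint of the maximal operator $A_a$ is the closure of $A_a^\dagger$ on
$C_c^\infty$. By (\ref{squares}), $A_aA_a^*$ has compact resolvent. Since
$\dim\ker A_a\leq1$, each two-term complex is discrete.

For a three-term complex, $d_1^*$ is a restriction of
$u\mapsto(A_{a-2}^\dagger u,-\lambda u/r)$. Thus $u/r\in L^2$ whenever $u$ lies
in $\Dom d_0$ or in $\Dom d_1^*$. Choose $\psi_j\in C_c^\infty(0,\infty)$ equal
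to one on $[1/j,j]$, with $0\leq\psi_j\leq1$ and $|\psi_j'|\leq C/r$.
Multiplication by $\psi_j$, followed by mollification, shows that $C_c^\infty$
is a core for both $d_0$ and $d_1^*$. By (\ref{squares}), the operators
$d_0^*d_0$ and $d_1d_1^*$ have compact resolvent. Since
$r^2+\lambda^2/r^2\geq2\lambda$, both are bounded below by $2\lambda-|a|-3$.

Next, suppose that $d_1(u_1,u_2)=0$, and put $u=ru_1/\lambda$. Then
$d_0u=(u_1,u_2)$ as distributions, and $u/r\in L^2$. So the norms
$\|d_0(\psi_ju)\|$ are bounded. By (\ref{squares}), the integrals
$\int(r^2-a-1)\psi_j^2u^2\,dr$ are bounded above. Since $u$ is square
integrable on bounded intervals, $u\in L^2$. The complex is therefore exact in
the middle, and its spectrum there is the union of the nonzero spectra in the
other two degrees.

Each summand is thus discrete, and the bottom of its spectrum tends to infinity
with $\lambda$. The proposition follows.
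\end{proof}

\begin{proposition}
\label{discrete}For every order $m$ and every $\theta$, the complex
$(\mathcal D_\mu(M),d_\theta)$ is discrete.
\end{proposition}

\begin{proof}
We use induction on $\dim M$, the case of a point being trivial. Let $V$ be the
model space of a leaf closure. If $V\neq0$, it is the cone over its unit sphere
$Y$, and homogeneity gives $\mu_V=r^cdr\,\mu_Y$, where $r$ now denotes the norm
on $V$ and $\mu_Y$ has the inherited order. Since $\dim Y<\dim M$, the complex
of each component of $Y$ is discrete. By Proposition \ref{witten}, the Witten
complex of $V$ has a compact Green operator, and this operator commutes with
$K$. If $V=0$, we take $G=0$ and $\Pi=1$.

Cover $M$ by finitely many tubes, and choose smooth basic functions $\varphi_i$
supported in them with $\sum\varphi_i^2=1$. Let $G_i$ and $\Pi_i$ be the Green
operator and harmonic projection of the $i$th Witten complex, extended to
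$\Lambda\m^*$-valued forms with the graded sign convention. The Gaussian factor
is bounded above and below on the support of $\varphi_i$. With the
identifications of Proposition \ref{model},
\begin{equation*}
G=\sum_i\varphi_iG_i\varphi_i
\end{equation*}
is therefore a compact operator on $L^2_\mu$ that preserves $\mathcal D_\mu$.
Write $e_i$ for exterior multiplication by $d_V\varphi_i$, which is bounded.
Then
\begin{multline*}
d_\theta G+Gd_\theta=1+\sum_i\big(-\varphi_i\Pi_i\varphi_i
+e_iG_i\varphi_i-\varphi_iG_ie_i\\
+B_i\varphi_iG_i\varphi_i+\varphi_iG_i\varphi_iB_i\big).
\end{multline*}
Every term of the sum is compact, so Lemma \ref{parametrix} applies.
\end{proof}

We now identify the cohomology. Let $\p(S)=\lceil(m(S)-1)/2\rceil$. For an
integer $k$, we then have
\begin{equation}
k\leq\p(S)\quad\Longleftrightarrow\quad m(S)-2k>-1 . \label{threshold}
\end{equation}
In particular, (\ref{bound}) implies that $J_{\p}\subset\mathcal D_\mu$.

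\begin{lemma}
\label{L2poincare}($L^2$ Poincar\'e Lemma) The conclusions of Lemma
\ref{poincare} also hold for $C=\mathcal D_\mu$.
\end{lemma}

\begin{proof}
We compute on the products of cubes in $\R^b$ with cones
$\{r<\varepsilon\}$. For an interval factor, choose a test function $\psi$ of
integral one. The operator
\begin{equation*}
\alpha+dy\wedge\beta\longmapsto\int\psi(y_0)\int_{y_0}^y\beta(t)\,dt\,dy_0
\end{equation*}
is bounded in $L^2$, and it is a homotopy from the identity to the map
$\alpha+dy\wedge\beta\mapsto\alpha_\psi$. This removes the factor $\R^b$.

By Proposition \ref{discrete}, the complex of $\Sigma$ is the sum of its
harmonic forms and a subcomplex contracted by the Green operator $G_\Sigma$.
The operator $\alpha+dr\wedge\beta\mapsto G_\Sigma\alpha-dr\wedge
G_\Sigma\beta$ is bounded on the finite cone, because lowering the degree along
the link contributes a factor $r$ to the norm. By (\ref{weak}), it contracts
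the corresponding summand of the complex of the cone.

A harmonic $k$-form on $\Sigma$ contributes the maximal operator $f\mapsto f'$
on $L^2((0,\varepsilon),r^adr)$, with $a=m(S)-2k$. This operator is onto. By
the Cauchy-Schwarz inequality, a primitive of $g$ in this space is $\int_0^rg$
if $a<1$, and $\int_\varepsilon^rg$ if $a\geq1$. The kernel consists of the
constants if $a>-1$, and is zero otherwise. Now apply (\ref{threshold}).
\end{proof}

\begin{theorem}
\label{hodge}(Basic Hodge Theorem) Let $\F$ be a singular Riemannian foliation
of a closed manifold $M$, let $\theta$ be a closed basic one-form, and let
$\mu$ be a density of order $m$. Put $\p=\lceil(m-1)/2\rceil$. Then
$\Delta_\mu$ has compact resolvent,
\begin{equation*}
L^2_\mu=\ker\Delta_\mu\oplus\operatorname{im}d_\theta\oplus
\operatorname{im}d_\theta^*,
\end{equation*}
and the inclusions $\Omega_{\p}(M)\supset J_{\p}(M)\subset\mathcal D_\mu(M)$
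induce isomorphisms in cohomology. Thus
\begin{equation*}
IH^*_{\p}(M,\F,\theta)\cong\ker\Delta_\mu .
\end{equation*}
In particular, basic intersection cohomology is finite-dimensional for every
perversity.
\end{theorem}

\begin{proof}
The first two assertions follow from Proposition \ref{discrete}. We prove the
third by induction on $\dim M$. Let $C$ be one of the three complexes. Imposing
its defining conditions locally gives a bounded complex of sheaves on the
compact space $X$ of leaf closures, with global sections $C(M)$. These sheaves
are fine, because there are smooth basic partitions of unity. It therefore
suffices to compare the cohomology of the stalks.

By Proposition \ref{model}, the stalk at $L$ is
\begin{equation*}
\big(\Lambda\m^*\otimes C_0(V)\big)^K,\quad\text{with differential }d_V+B .
\end{equation*}
Lemmas \ref{poincare} and \ref{L2poincare}, together with the induction
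hypothesis for the link, show that the inclusions among the three complexes
$C_0(V)$ induce isomorphisms in cohomology. This remains true after tensoring
with $\Lambda\m^*$. It remains true on the invariant parts, since averaging
over $K$ is a projection of each complex that commutes with $d_V$ and with the
inclusions. Finally, filter the stalks by degree in $\Lambda\m^*$. The
filtration is finite, and the associated graded differential is $d_V$. So the
inclusions also induce isomorphisms for $d_V+B$.

For the last assertion, given $\p$, take $m=2\p+1$.
\end{proof}

\begin{corollary}
\label{ordinary}If $\mu$ is a smooth positive density on $\widehat M$ and
$\theta=0$, then harmonic projection gives an isomorphism
$H_B^*(M,\F)\cong\ker\Delta_\mu$.
\end{corollary}

\begin{proof}
Here $m=0$ and $\p=0$. The smooth basic forms on $M$ are a subcomplex of
$J_{\p}$. For both complexes, the cohomology of the germs at the origin of $V$
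consists of the constants. This follows from radial contraction in the first
case and from Lemma \ref{poincare} in the second. Now repeat the comparison of
stalks in the previous proof.
\end{proof}

For duality we need to know that integration by parts produces no terms at the
singular strata.

\begin{lemma}
\label{cutoff}If $\mu$ has order $2\p+1$, then each $\omega\in J_{\p}(M)$ is a
limit, in the graph norm, of smooth basic forms with compact support in
$M_\reg$.
\end{lemma}

\begin{proof}
List the singular strata in order of increasing leaf dimension, and suppose
that $\omega$ vanishes near those that precede $S$. Then its support meets
$\overline S$ in a compact subset of $S$. Near this set, the distance $\rho$ to
$S$ is basic, is smooth off $S$, and satisfies $\rho\approx x_S$. Choose smooth
functions $0\leq\psi_\delta\leq1$ of $\rho$ that are zero for
$\rho\leq\delta^2$ and one for $\rho\geq\delta$, with
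$|d\psi_\delta|\leq C/(\rho|\log\delta|)$. Then $\psi_\delta\omega\in J_{\p}$.
By (\ref{bound}),
\begin{equation*}
\int|d\psi_\delta\wedge\omega|^2\mu\leq\frac{C'}{|\log\delta|^2}
\int_{\delta^2}^{\delta}\frac{dr}{r}\longrightarrow0 .
\end{equation*}
So $\psi_\delta\omega\rightarrow\omega$ in the graph norm. Continue with the
next stratum.
\end{proof}

\begin{theorem}
\label{duality}(Basic Poincar\'e Duality) Let $\F$ be a singular Riemannian
foliation of a closed manifold $M$, and suppose that $M_\reg$ is transversally
oriented. Let $I$ and $\kappa$ be as in Lemma \ref{stokes}. For every
perversity $\p$ and every closed basic one-form $\theta$, the formula
$(\alpha,\beta)\mapsto I(\alpha\wedge\beta)$ defines a perfect pairing
\begin{equation*}
IH^k_{\p}(M,\F,\theta)\times IH^{q-k}_{\bar t-\p}(M,\F,\kappa-\theta)
\longrightarrow\R .
\end{equation*}
\end{theorem}

\begin{proof}
Put $\p'=\bar t-\p$ and $\theta'=\kappa-\theta$. If $\alpha\in\Omega_{\p}$ and
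$\beta\in\Omega_{\p'}$, then $\|\alpha\wedge\beta\|_S\leq\bar t(S)$, and
$d_\kappa(\alpha\wedge\beta)=d_\theta\alpha\wedge\beta\pm\alpha\wedge
d_{\theta'}\beta$. By Lemma \ref{stokes}, the pairing is well defined.

Let $\nu$ be the transverse volume form on $M_\reg$, and put
$\mu_0=\nu\otimes\chi$. In a conical chart,
$\mu_0\approx dw\,r^{\ell(S)}dr\,\mu_{0,\Sigma}$, where $\mu_{0,\Sigma}$ is a
density of the same kind on the link. By induction, $\mu_0$ has order $\ell$.
Set
\begin{equation*}
h=\prod_Sx_S^{2\p(S)+1-\ell(S)},\qquad\mu=h\mu_0,\qquad\mu'=h^{-1}\mu_0 .
\end{equation*}
The function $h$ is basic, and $\mu$ and $\mu'$ have orders $2\p+1$ and
$2\p'+1$. The pairing $I(\alpha\wedge\beta)$ is continuous on
$L^2_\mu\times L^2_{\mu'}$. If $\eta$ is a smooth basic form with compact
support in $M_\reg$, then Lemmas \ref{stokes} and \ref{interior} give
\begin{equation}
I(d_\theta\eta\wedge\gamma)=\pm I(\eta\wedge d_{\theta'}\gamma) \label{parts}
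\end{equation}
whenever $\gamma$ is smooth and basic on $M_\reg$ or lies in
$\mathcal D_{\mu'}$. For $\gamma\in\mathcal D_{\mu'}$, Lemma \ref{cutoff}
extends (\ref{parts}) to all $\eta\in J_{\p}$.

By Theorem \ref{hodge}, a nonzero class in $IH^k_{\p}(M,\F,\theta)$ has a
representative $\alpha\in J_{\p}$, and the harmonic part $\alpha_0$ of $\alpha$
is nonzero. Let $*$ be the transverse Hodge star, and put
$\zeta=h*\alpha_0$. This is a smooth form in $L^2_{\mu'}$, and
\begin{equation*}
I(\eta\wedge\zeta)=\langle\eta,\alpha_0\rangle_\mu\quad
\text{for every $k$-form }\eta\in L^2_\mu .
\end{equation*}
Since $\alpha_0$ is orthogonal to the image of $d_\theta$, formula
(\ref{parts}) gives $I(\eta\wedge d_{\theta'}\zeta)=0$ for all smooth basic
$\eta$ of compact support. Taking $\eta$ to be a basic cutoff function times
$*d_{\theta'}\zeta$, we find that $d_{\theta'}\zeta=0$.

Apply Theorem \ref{hodge} to $\mu'$. It gives $\zeta=\beta+d_{\theta'}\gamma$,
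with $\beta\in J_{\p'}$ closed and $\gamma\in\mathcal D_{\mu'}$. By
(\ref{parts}), $I(\alpha\wedge d_{\theta'}\gamma)=0$. Therefore
\begin{equation*}
I(\alpha\wedge\beta)=I(\alpha\wedge\zeta)=\|\alpha_0\|_\mu^2\neq0 .
\end{equation*}
So the pairing is nondegenerate in the first variable. The same argument
applies to the second, and both groups are finite-dimensional.
\end{proof}

\begin{corollary}
\label{untwisted}Under the hypotheses of Theorem \ref{duality}, we have
$IH^k_{\p}(M,\F)\cong IH^{q-k}_{\bar t-\p}(M,\F)^*$ for all $k$ and $\p$ if and
only if $\kappa$ is exact. In particular, this holds if $H^1(M;\R)=0$.
\end{corollary}

\begin{proof}
If $\kappa=df$, then $f$ is basic, and multiplication by $e^f$ intertwines $d$
and $d_\kappa$. Conversely, untwisted duality implies
$IH^q_{\bar t}(M,\F)\neq0$. By Theorem \ref{duality}, there is a nonzero
function $g$ on $M_\reg$ with $dg=g\kappa$. It vanishes nowhere, and $\log|g|$
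differs locally by a constant from a smooth primitive of $\kappa$. So it
extends to a primitive on $M$.
\end{proof}

\begin{remark}
The transverse orientation bundle is trivial along the meridians of the strata
of codimension two. By the general position argument in Lemma \ref{stokes}, it
is trivial on the regular part of every conical chart. The transverse
orientation cover of $M_\reg$ therefore extends to an unbranched cover of $M$.
Thus the orientation hypothesis can always be met on a cover of degree at most
two.
\end{remark}

We close with two examples. The second shows why the ordinary basic cohomology
cannot replace the intersection cohomology in Theorem \ref{hodge}.

\begin{example}
\label{susp}Let $\mathcal G$ be any singular Riemannian foliation of the round
sphere $S^n$ without point leaves. Foliate $S^{n+1}$ by the two poles and by
copies of $\mathcal G$ on the spheres of latitude. Let $\p$ have the value $p$
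at both poles. The proof of Lemma \ref{poincare} and the Mayer-Vietoris
sequence give
\begin{equation*}
IH^k_{\p}(S^{n+1},\F)\cong
\begin{cases}
IH^k_{\p}(S^n,\mathcal G) & \text{if }k\leq p,\\
0 & \text{if }k=p+1,\\
IH^{k-1}_{\p}(S^n,\mathcal G) & \text{if }k\geq p+2.
\end{cases}
\end{equation*}
The complementary perversity has the value $q-2-p$ at the poles, and duality
exchanges the first and third lines.
\end{example}

\begin{example}
\label{hopfex}In Example \ref{susp}, let $\mathcal G$ be the Hopf fibration of
$S^5$. The leaf space of $(S^6,\F)$ is the suspension of $\mathbb{CP}^2$, so
$H_B^k(S^6,\F)$ is one-dimensional for $k=0,3,5$ and zero otherwise. The
Riemannian density has order $5$ at the poles, which gives $p=2$. By Theorem
\ref{hodge}, its harmonic basic forms occur in degrees $0$, $2$ and $5$. In
particular, there is a nonzero harmonic two-form although $H_B^2=0$, and there
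is no nonzero harmonic three-form although $H_B^3\neq0$. For a density of order
zero, Corollary \ref{ordinary} restores the degrees $0$, $3$ and $5$.
\end{example}

\end{document}
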